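\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{{\bar0}}
\newcommand{\od}{{\bar1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Growth of tensor powers]{Growth of tensor powers and the kernel of the Duflo--Serganova homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth of the number $b_n$ of indecomposable summands in the $n$-th tensor power of an object of a complex rigid symmetric tensor category with finite-dimensional morphism spaces. Either $b_n\ge\sqrt{n!}$, or $b_n\sim C(n)\,n^{-N/2}d^n$, where $d$ and $N$ are integers and $C$ is periodic. This settles the growth problem for all complex affine supergroups, and it also applies to stable categories and to perfect complexes. The proof splits a tensor power along the kernel of the Duflo--Serganova homomorphism. On this kernel, the decomposition into indecomposables is governed by finitely many quasi-reductive supergroups.
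\end{abstract}

\maketitle

\section{Introduction}

The growth problem for a representation $V$ asks for the asymptotic behaviour of the number $b_n(V)$ of indecomposable summands of $V^{\otimes n}$. Coulembier, Ostrik and Tubbenhauer proved in \cite{COT} that $b_n(V)^{1/n}$ tends to $\dim V$ for every affine supergroup scheme, and they raised the question of the finer asymptotics. For connected reductive groups over $\C$ the answer goes back to Biane \cite{Bi}. It was extended to arbitrary groups in characteristic zero by Coulembier, Etingof and Ostrik \cite{CEO}. In positive characteristic the behaviour is already fractal for $SL(2)$ \cite{CEOT,La}. For supergroups over $\C$, precise asymptotics have been available, to our knowledge, only in special cases, such as the natural module of $GL(p|q)$ \cite{BR}.

The case of groups rests on semisimplification. In characteristic zero this operation kills no indecomposable module, and it replaces the group by a pro-reductive one \cite{AK}. For supergroups it kills every indecomposable module of superdimension zero, and these can make up all of $V^{\otimes n}$. This happens for the natural module of $GL(1|1)$.

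In this paper, we solve the problem for any object $V\ne0$ of a $\C$-linear Karoubian rigid symmetric monoidal category with finite-dimensional morphism spaces and $\End(\one)=\C$. The category need not be abelian or have a fibre functor. We show in Theorem \ref{thm:main} that either $b_n(V)\ge\sqrt{n!}$ for all $n$, or
\[
b_n(V)\sim C(n)\,n^{-N/2}\,d^{\,n},
\]
where $d$ is a positive integer, $N$ is the number of positive roots of a reductive group, and $C$ is a positive periodic function. For a representation of an affine supergroup the second case holds, and $d$ is the total dimension of $V$.

Our method comes from the work of Hoyt and Reif \cite{HR}. They showed that the Duflo--Serganova functor induces an evaluation homomorphism from the supercharacter ring of $GL(p|q)$ onto that of $GL(p-1|q-1)$. Its kernel is spanned by the Kac modules, whose supercharacters are divisible by the odd Weyl denominator. We split $V^{\otimes n}$ in the same way. The part which survives the evaluation is exponentially small, by induction on the rank. The part in the kernel is the image of a projective $GL(p|q)$-module, and we prove that it decomposes exactly as it does over a finite collection of quasi-reductive subgroups of $GL(p|q)$. Division by the odd denominator then reduces the count to a question about reductive groups.

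The commutative algebra that produces these subgroups is modelled on O'Sullivan's approach to the pro-reductive envelope \cite{OS1}, which relies on the exactness of invariants for a reductive group; see \cite{OS2} for super versions of such constructions. Invariants are not exact for $GL(p|q)$. The observation that we add is that the Duflo--Serganova kernel supplies enough exactness, and that it contains almost all of $V^{\otimes n}$.

We also describe the answer in several examples. For the basic classical Lie superalgebras we compare $b_n(V)$ with the count for the even part. We then count only the non-projective summands, in the spirit of Benson and Symonds \cite{BS}, and find that $d$ is the largest dimension of a Duflo--Serganova cohomology space of $V$.

\section{Preliminaries}

\subsection{Tensor categories}

By a \emph{tensor category} we mean a $\C$-linear Karoubian rigid symmetric monoidal category with finite-dimensional morphism spaces and $\End(\one)=\C$. Such a category is Krull--Schmidt. We write $b(X)$ for the number of indecomposable summands of $X$, counted with multiplicity, and put $b_n(V)=b(V^{\otimes n})$. The number $b(X)$ is the length of a decomposition of $1\in\End(X)$ into primitive orthogonal idempotents. Hence it depends only on $\End(X)$ modulo its radical.

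Let $S_\lambda$ be the Schur functor of a partition $\lambda$, let $\lambda'$ be the conjugate partition, and let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. Then
\begin{equation}\label{eq:SW}
V^{\otimes n}\cong\bigoplus_{\lambda\vdash n}(S_\lambda V)^{\oplus f^\lambda}.
\end{equation}
We say that $V$ is \emph{Schur-finite} if $S_\lambda V=0$ for some $\lambda$. Put $\mathsf H(p,q)=\{\lambda\mid\lambda_{p+1}\le q\}$. The following lemma is well known (compare \cite{D,Co}).

\begin{lem}\label{lem:type}
If $V$ is Schur-finite, there is a unique pair $(p,q)$ such that $S_\lambda V\neq0$ precisely for $\lambda\in\mathsf H(p,q)$. The categorical dimension of $V$ is $p-q$.
\end{lem}

\begin{proof}
Let $t$ be the categorical dimension. If $S_\mu V=0$, then $S_\lambda V=0$ for all $\lambda\supset\mu$. Let $\mu$ be minimal with $S_\mu V=0$, and consider a standard tableau of shape $\mu$ whose last entry lies in a corner of content $c$. The partial trace of its seminormal idempotent over the last factor equals $t+c$ times a nonzero multiple of the idempotent of the tableau with that corner removed. Hence $t+c=0$. Distinct corners have distinct contents, so $\mu$ is a rectangle with $p+1$ rows and $q+1$ columns, where $p-q=t$. Two such rectangles are nested, so $\mu$ is unique.
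\end{proof}

We call $(p|q)$ the \emph{type} of $V$, and we put $d=p+q$.

\subsection{Supergroups}

Let $W=\C^{p|q}$, let $\cG=GL(W)$ with Lie superalgebra $\mathfrak g$, and let $z\in\cG_\ev$ be the parity operator of $W$. We consider closed subgroups $H\subset\cG$ containing $z$, and $H$-modules whose grading is given by $z$. From now on, dimensions and characters of modules are the ordinary ones, without signs. We write $b_H(X)$ for the number of indecomposable summands of $X$ over $H$.

The supergroup $H$ is \emph{quasi-reductive} if $H_\ev$ is reductive. Let $\mathfrak h$ be its Lie superalgebra, and let $\cU$ denote enveloping algebras. For an $H_\ev$-module $E$, the module
\[
\Ind_{H_\ev}^HE=\cU(\mathfrak h)\otimes_{\cU(\mathfrak h_\ev)}E
\]
is then projective, and its restriction to $H_\ev$ is $\Lambda(\mathfrak h_\od)\otimes E$. Projective and injective $H$-modules coincide. Put $U=\Ind_{\cG_\ev}^\cG\C$, so that $\dim U=4^{pq}$. Choosing an $H_\ev$-stable complement to $\mathfrak h_\od$ in $\mathfrak g_\od$ and applying the PBW theorem, we obtain
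\begin{equation}\label{eq:U}
Y\otimes U\cong\Ind_{H_\ev}^H\bigl(Y\otimes\Lambda(\mathfrak g_\od/\mathfrak h_\od)\bigr)
\end{equation}
for every $H$-module $Y$.

Let $\cT$ be the full subcategory of $\cG$-modules consisting of the summands of finite direct sums of modules $W^{\otimes i}\otimes(W^*)^{\otimes j}$. Every finite-dimensional $\cG$-module is a subquotient of such a sum. Hence $\cT$ contains all the finite-dimensional projective modules.

By the fundamental theorems of invariant theory, $\cT$ is the quotient of Deligne's category $\mathrm{Rep}(GL_{p-q})$ by the tensor ideal generated by the Young symmetrizer of the $(p+1)\times(q+1)$ rectangle \cite{BR,CoW,Co}. So for every object $V$ of type $(p|q)$ in a tensor category $\cC$, there is a linear symmetric monoidal functor
\[
F:\cT\to\cC,\qquad F(W)=V.
\]

\subsection{The Duflo--Serganova functor}

An odd element $x$ with $[x,x]=0$ defines the functor $M\mapsto M_x=\operatorname{Ker}_Mx/xM$ of \cite{DS}. It is symmetric monoidal, so it commutes with Schur functors. If $x\neq0$, it kills projective modules.

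Suppose that $pq>0$. Let $x_1,\dots,x_p,y_1,\dots,y_q$ be the coordinates on the diagonal torus of $\cG$. The Kac module with highest weight $\Lambda=(a_1,\dots,a_p|a'_1,\dots,a'_q)$ has character
\begin{equation}\label{eq:kac}
\ch\mathcal K(\Lambda)=D\cdot s_\Lambda,\qquad D=\prod_{i,j}(1+y_j/x_i),
\end{equation}
where $s_\Lambda$ is the irreducible character of $\cG_\ev$ with highest weight $\Lambda$. The weight $\Lambda$ is \emph{typical} if $a_i+a'_j+p+1-i-j\ne0$ for all $i,j$. In that case $\mathcal K(\Lambda)$ is simple and projective \cite{K,CW}.

For an odd root vector $x$ we have $W_x=\C^{p-1|q-1}$. Thus a nonzero module $S_\lambda W$ is killed by the functor exactly when $\lambda_p\ge q$. These modules are the typical Kac modules
\begin{equation}\label{eq:typical}
S_\lambda W=\mathcal K(\lambda_1,\dots,\lambda_p\,|\,\lambda_1'-p,\dots,\lambda_q'-p),
\end{equation}
see \cite{BR,CW}. This is the form in which we use the description of the kernel in \cite{HR}. Since $\dim(W^{\otimes n})_x=(d-2)^n$, we obtain a decomposition
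\begin{equation}\label{eq:split}
W^{\otimes n}=P_n\oplus Q_n,
\end{equation}
where $P_n$ is projective and $Q_n$ is a sum of at most $(d-2)^n$ modules $S_\lambda W$. If $pq=0$, all $\cG$-modules are projective and we put $Q_n=0$.

We will use repeatedly that both the number of $\lambda\vdash n$ in $\mathsf H(p,q)$ and the dimensions of the modules $S_\lambda W$ are bounded by a polynomial in $n$.

\section{The Duflo--Serganova kernel and quasi-reductive supergroups}

In this section, $V$ is an object of type $(p|q)$ in a tensor category $\cC$. We attach to $V$ finitely many quasi-reductive subgroups of $\cG$, and we show that they compute $b_n(V)$ up to an exponentially smaller error.

\subsection{The algebra of an object}

Let $T$ run over a skeleton of $\cT$, and define
\[
A=\Bigl(\bigoplus_T\Hom_\cC(FT,\one)\otimes T\Bigr)\Big/\bigl\langle(\varphi\circ Ff)\otimes v-\varphi\otimes f(v)\bigr\rangle,
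\]
where $f$ runs over the morphisms of $\cT$. This is a rational $\cG$-module of at most countable dimension. Since $F$ is symmetric monoidal, the tensor product makes $A$ a commutative superalgebra on which $\cG$ acts by automorphisms.

\begin{lem}\label{lem:A}
For every finite-dimensional projective $\cG$-module $X$, we have
\[
\Hom_\cG(X,A)\cong\Hom_\cC(FX,\one),\qquad (A\otimes\End_\C X)^\cG\cong\End_\cC(FX).
\]
The second map is an isomorphism of algebras. Moreover, $A\ne0$ and $A^{\cG_\ev}$ is finite-dimensional.
\end{lem}

\begin{proof}
For $T\in\cT$ there is a natural map $\Hom_\cC(FT,\one)\to\Hom_\cG(T,A)$, which is compatible with tensor products. The functor $\Hom_\cG(X,-)$ is exact and commutes with direct sums. Applying it to the presentation of $A$ and using the Yoneda lemma, we see that the natural map is bijective for $T=X$.

Applying this to the projective module $X\otimes X^*$ gives the second isomorphism. On both sides, composition is a tensor product followed by contraction of the two middle factors. Hence the isomorphism respects products.

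The module $X=S_{(q^p)}W$ is projective and $FX\ne0$, so $A\neq0$. Finally, $A^{\cG_\ev}=\Hom_\cG(U,A)=\Hom_\cC(FU,\one)$.
\end{proof}

The next lemma is the super version of a theorem of Magid \cite{Ma}. We use that the quotient $\cG/H$ by a closed subgroup is a superscheme with underlying variety $\cG_\ev/H_\ev$ \cite{MT}.

\begin{lem}\label{lem:simple}
Let $B$ be the quotient of $A$ by a maximal $\cG$-stable ideal. Then $B\cong\cO(\cG/H)$ for a quasi-reductive closed subgroup $H$ containing $z$.
\end{lem}

\begin{proof}
Since $B$ has at most countable dimension, it has a $\C$-point $\pi$. This point kills $B_\od$, so it is fixed by $z$. The orbit map of $\pi$ gives an equivariant homomorphism $B\to\cO(\cG)$, which is injective because its kernel is a proper stable ideal.

The algebra $B$ is the union of its finitely generated stable subalgebras $B'$. As $\cO(\cG)$ is Noetherian, we may choose $B'$ so that the stabilizer $H$ of $\pi|_{B'}$ is minimal. Then $B'\subset B\subset\cO(\cG/H)$.

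The morphism $\cG/H\to\Spec B'$ is an immersion on the underlying varieties and is injective on tangent superspaces. Hence it is an immersion. Since $B'\to\cO(\cG/H)$ is injective, it identifies $\cG/H$ with an open subscheme $\Omega$.

Let $J\subset B'$ be the radical ideal of the complement of $\Omega$. It is $\cG_\ev$-stable, and it contains an even element which does not vanish at $\pi$. The set $I=\{a\in B'\mid\cU(\mathfrak g)a\subset J\}$ is a $\cG$-stable ideal contained in $J$. By the PBW theorem and the Leibniz rule, it contains $J^{2pq+1}$. So $I\ne0$, and therefore $IB=B$.

It follows that finitely many even elements $f_i\in J$ generate the unit ideal of $B$. Their non-vanishing loci are affine and cover $\Omega$. For $a\in\cO(\Omega)$ and large $k$ we have $f_i^ka\in B'$ for all $i$, and hence $a\in B$. Thus $B=\cO(\cG/H)$. The same cover shows that $\cG_\ev/H_\ev$ is affine, so $H_\ev$ is reductive by Matsushima's criterion.
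\end{proof}

\begin{thm}\label{thm:envelope}
There are quasi-reductive closed subgroups $H_1,\dots,H_r\subset\cG$, with $r\ge1$, such that
\[
b(FX)=\sum_{i=1}^rb_{H_i}(X)
\]
for every finite-dimensional projective $\cG$-module $X$.
\end{thm}

\begin{proof}
Given $s$ distinct maximal stable ideals of $A$, the map from $A$ to the product of the quotients is surjective. It remains surjective on $\cG_\ev$-invariants, so $s\le\dim A^{\cG_\ev}$. Hence there are finitely many maximal stable ideals $\mathfrak m_1,\dots,\mathfrak m_r$, and $r\ge1$ because $A\ne0$. Write $A/\mathfrak m_i=\cO(\cG/H_i)$, and put $\mathfrak n=\bigcap_i\mathfrak m_i$.

The functor $(-\otimes\End_\C X)^\cG$ is exact, since $X$ is projective. Lemma \ref{lem:A} and Frobenius reciprocity give an exact sequence
\[
0\to(\mathfrak n\otimes\End_\C X)^\cG\to\End_\cC(FX)\to\prod_{i=1}^r\End_{H_i}(X)\to0,
\]
in which the last map is a homomorphism of algebras. It suffices to prove that its kernel consists of nilpotent elements.

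We first claim that every element of $\mathfrak n^{\cG_\ev}$ is nilpotent. Otherwise, this ideal of the finite-dimensional commutative algebra $A^{\cG_\ev}$ contains a nonzero idempotent $\varepsilon$. An even idempotent is killed by every superderivation, so $\varepsilon$ is $\cG$-invariant. Then $A(1-\varepsilon)$ is a proper stable ideal, and it lies in some $\mathfrak m_i$. This is impossible, as $\varepsilon\in\mathfrak m_i$.

Now let $\varphi\in(\mathfrak n\otimes\End_\C X)^\cG$. The ordinary trace on $\End_\C X$ is $\cG_\ev$-invariant, so $\operatorname{tr}\varphi^k\in\mathfrak n^{\cG_\ev}$ for all $k\ge1$. Modulo the nilradical of $A$, which contains $A_\od$, the element $\varphi$ is therefore a matrix over a commutative $\C$-algebra whose powers all have trace zero. Such a matrix is nilpotent. So some power of $\varphi$ has nilpotent entries, and $\varphi$ is nilpotent.
\end{proof}

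\subsection{The part of smaller rank}

The category $\cC$ has no dimension function that bounds $b$ in advance. We obtain a bound by passing from type $(p|q)$ to a smaller type.

\begin{lem}\label{lem:poly}
The number $b(S_\lambda V)$ is bounded by a polynomial in $|\lambda|$.
\end{lem}

\begin{proof}
We use induction on $p+q$. If $pq=0$, Theorem \ref{thm:envelope} gives $b(S_\lambda V)\le r\dim S_\lambda W$.

Suppose that $pq>0$. Let $\mathcal I$ be the class of summands of objects $FU\otimes Y$ with $Y\in\cC$. Let $\cC'$ be the quotient of $\cC$ by the morphisms which factor through an object of $\mathcal I$. Then $\cC'$ is either zero or a tensor category. An indecomposable object of $\cC$ vanishes in $\cC'$ if it lies in $\mathcal I$, and remains indecomposable otherwise. Write $S_\lambda V=Z\oplus Z'$, where $Z\in\mathcal I$ and $Z'$ has no nonzero summand in $\mathcal I$.

Let $\epsilon:U\to\C$ be the augmentation. For a projective module $X$, the surjection $X\otimes\epsilon$ splits, so $FX\in\mathcal I$. In particular, $S_{(q^p)}V$ vanishes in $\cC'$. If $\cC'\neq0$, the image of $V$ therefore has type $(p'|q')$ with $p'<p$ and $q'<q$. By induction, $b(Z')$ is polynomially bounded.

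Since $U\otimes\epsilon$ splits, so does $Z\otimes F\epsilon$. Hence $Z$ is a summand of $Z\otimes FU$, and so of $F(S_\lambda W\otimes U)$. The module $S_\lambda W\otimes U$ is projective, and Theorem \ref{thm:envelope} gives $b(Z)\le4^{pq}r\dim S_\lambda W$.
\end{proof}

\begin{cor}\label{cor:reduce}
If $pq>0$, there is a constant $a$ such that
\[
b_n(V)=\sum_{i=1}^rb_{H_i}(W^{\otimes n})+O\bigl(n^a(d-2)^n\bigr).
\]
If $pq=0$, the equality holds with no error term.
\end{cor}

\begin{proof}
In \eqref{eq:split}, apply Theorem \ref{thm:envelope} to $P_n$. Lemma \ref{lem:poly} bounds $b(FQ_n)$, and $b_{H_i}(Q_n)\le\dim Q_n$.
\end{proof}

\section{The growth for a quasi-reductive supergroup}

In this section, we compute the asymptotics of $b_H(W^{\otimes n})$, where $d\ge1$ and $H\subset\cG$ is quasi-reductive. Adjoining the scalar matrices to $H$ changes neither this number nor the root system of $H_\ev$, so we assume that $H$ contains them.

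Let $K$ be the identity component of $H_\ev$, and let $\mathfrak k$ be its Lie algebra. Put $\Gamma=H_\ev/K$ and $m=\dim\mathfrak h_\od$. Fix a maximal torus of $K$ and a set of positive roots, and let $N$ be the number of these roots. For a dominant weight $\nu$, let $L(\nu)$ be the simple $K$-module with this highest weight, and define
\[
I(\nu)=\Ind_{H_\ev}^H\Ind_K^{H_\ev}L(\nu),\qquad\beta(\nu)=b_H(I(\nu)).
\]
As a $K$-module, $I(\nu)$ is the sum of $|\Gamma|$ twists of $\Lambda(\mathfrak h_\od)\otimes L(\nu)$. Hence $1\le\beta(\nu)\le2^m|\Gamma|$.

We extend $b_H$, dimensions and characters linearly to rational combinations of modules. Note that $|b_H(\sum a_iY_i)|\le\sum|a_i|\dim Y_i$. We write $\chi$ for the character of $W$.

\subsection{Division by the odd denominator}

Put $u=4^{-pq}[U]$. The following lemma says that multiplication by $u$ hardly changes a large tensor power.

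\begin{lem}\label{lem:smooth}
For every $e>0$ there is $M\ge1$ such that
\[
b_H\bigl(W^{\otimes n}(1-u)^M\bigr)=O(n^{-e}d^n).
\]
\end{lem}

\begin{proof}
If $pq=0$, then $u=1$. Assume that $pq>0$, and fix $M$. Choose $L\ge\max(p,q)$ so large that $\Lambda+\mu$ is typical whenever $\Lambda$ is the weight in \eqref{eq:typical} with $\lambda_p,\lambda_q'\ge L$, and $\mu$ is a weight of $U^{\otimes j}$ with $j\le M$. Write $W^{\otimes n}=X_n\oplus Y_n$, where $X_n$ collects the summands $S_\lambda W$ with $\lambda_p,\lambda'_q\ge L$.

A standard tableau of shape $\lambda\in\mathsf H(p,q)$ is determined by the sets of entries in its first $p$ rows and in the $q$ columns below them. For the shapes occurring in $Y_n$, one of these $d$ sets has fewer than $L$ elements. So $\dim Y_n$ is at most a polynomial in $n$ times $(d-1)^n$, and the contribution of $Y_n$ is negligible.

For $j\le M$, the module $X_n\otimes U^{\otimes j}$ is filtered by typical Kac modules, and hence is their direct sum. Thus
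\[
Z:=X_n(1-u)^M=\sum_\Lambda a_\Lambda\,\mathcal K(\Lambda),\qquad \frac{\ch Z}{D}=\sum_\Lambda a_\Lambda s_\Lambda,
\]
by \eqref{eq:kac}. All exponents occurring here are $O(n)$.

For Laurent polynomials with exponents $O(n)$, let $\|f\|$ be the sum of the absolute values of the coefficients. Then $\|f\|$ is at most $O(n^d)$ times the maximum of $|f|$ on the compact torus. Exact division by one factor $1+y_j/x_i$ multiplies $\|f\|$ by at most $O(n)$. Finally, the $a_\Lambda$ are coefficients of the product of $\ch Z/D$ with the Weyl denominator of $\cG_\ev$. Since $\dim\mathcal K(\Lambda)$ is a polynomial in $\Lambda$, we obtain
\[
|b_H(Z)|\le\sum_\Lambda|a_\Lambda|\dim\mathcal K(\Lambda)=O\bigl(n^a\max|\ch Z|\bigr),
\]
where $a$ depends on $p$ and $q$ but not on $M$.

On the compact torus put $\sigma=d^2-|\chi|^2$. This is the sum of $|t-t'|^2$ over all unordered pairs of the $d$ coordinates. Since $\ch u=\prod_{i,j}\bigl(1-\frac14|x_i-y_j|^2\bigr)$, we have $0\le1-\ch u\le\sigma/4$. Therefore
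\[
|\chi^n(1-\ch u)^M|\le(d^2-\sigma)^{n/2}\sigma^M=O(n^{-M}d^n).
\]
The function $\ch Z$ differs from $\chi^n(1-\ch u)^M$ by at most $\dim Y_n$. It remains to take $M\ge a+e$.
\end{proof}

\begin{lem}\label{lem:toK}
For every $e>0$ there is a rational combination $E$ of $K$-modules on which the scalars act trivially, with $\dim E=2^{-m}|\Gamma|^{-1}$, such that
\[
b_H(W^{\otimes n})=\sum_\nu[W^{\otimes n}\otimes E:L(\nu)]\,\beta(\nu)+O(n^{-e}d^n).
\]
\end{lem}

\begin{proof}
Take $M$ as in Lemma \ref{lem:smooth}, and write $1=(1-u)^M+uR(u)$. Here $R$ is a polynomial with $R(1)=1$. By \eqref{eq:U},
\[
W^{\otimes n}uR(u)=\Ind_{H_\ev}^H(W^{\otimes n}\otimes E'),\qquad E'=4^{-pq}\,\Lambda(\mathfrak g_\od/\mathfrak h_\od)\,R(u).
\]
We have $\dim E'=2^{-m}$.

Put $Y=W^{\otimes n}\otimes E'$. The character of $Y-|\Gamma|^{-1}\Ind_K^{H_\ev}Y$ vanishes on $K$ and equals $\chi^n\ch E'$ on the other components. On a maximal compact subgroup of $H_\ev$, the equality $|\chi|=d$ holds only for scalars, and these lie in $K$. So the character is $O(\theta^n)$ on this subgroup for some $\theta<d$. By orthogonality, the multiplicity of a simple module $S$ in the difference is $O(\theta^n\dim S)$. Only polynomially many $S$ occur, and their dimensions are polynomially bounded. Hence $Y$ may be replaced by $|\Gamma|^{-1}\Ind_K^{H_\ev}Y$ with an exponentially small relative error. We take $E=|\Gamma|^{-1}E'$.
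\end{proof}

\subsection{Generic induced modules}

Let $\Gamma_0\subset\Gamma$ consist of the components which act on $K$ by inner automorphisms. The centralizer of $K$ in $H_\ev$ maps onto $\Gamma_0$. Every complex linear algebraic group has a finite subgroup meeting all its components \cite[Lemme 5.11]{BoS}. So we may choose a finite subgroup $\Phi$ of this centralizer which maps onto $\Gamma_0$. The group $\Phi_0=\Phi\cap K$ is central in $K$, and every weight $\nu$ restricts to a character of $\Phi_0$.

The use of a centralizer algebra in the next proof follows \cite{LM}.

\begin{lem}\label{lem:generic}
There are a nonzero polynomial $\phi$ on the space of weights and positive integers $\beta_\psi$, indexed by the characters $\psi$ of $\Phi_0$, such that $\beta(\nu)=\beta_{\nu|\Phi_0}$ whenever $\phi(\nu)\ne0$.
\end{lem}

\begin{proof}
Write $\Lambda=\Lambda(\mathfrak h_\od)$, and let $k$ be the dimension of its zero weight space. Consider the algebra $\mathcal A=\cU(\mathfrak h)^K\rtimes\Phi$. It has the central subalgebra $\mathcal Z=Z(\mathfrak k)\otimes\C[\Phi_0]$, where $Z(\mathfrak k)$ is the center of $\cU(\mathfrak k)$. By Kostant's theorem \cite{Ko}, the module $\cU(\mathfrak h)^K\cong(\Lambda\otimes\cU(\mathfrak k))^K$ is free of rank $k$ over $Z(\mathfrak k)$. Hence $\mathcal A$ is free of rank $k|\Gamma_0|$ over $\mathcal Z$.

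The action of $\mathcal Z$ on $L(\nu)$ defines a point of $\Spec\mathcal Z$. Let $\mathcal A_\nu$ be the fibre of $\mathcal A$ at this point. The elements of $\mathcal A$ commute with $K$, so right multiplication gives a homomorphism
\begin{equation}\label{eq:fibre}
\mathcal A_\nu^{\mathrm{op}}\to\End_H(I(\nu))=\bigoplus_{\gamma\in\Gamma}\Hom_K\bigl(L(\nu),(\Lambda\otimes L(\nu))^\gamma\bigr).
\end{equation}

An element $\gamma\notin\Gamma_0$ acts nontrivially on the weight lattice through its action on the based root datum. Its summand in \eqref{eq:fibre} vanishes unless $\gamma(\nu+\mu)=\nu$ for some weight $\mu$ of $\Lambda$. This confines $\nu$ to finitely many proper affine subspaces.

For $\gamma\in\Gamma_0$, the summand is $(\Lambda\otimes\End_\C L(\nu))^K$. It lies in the image of \eqref{eq:fibre}, because $\cU(\mathfrak k)\to\End_\C L(\nu)$ is surjective. It has dimension $k$ as soon as $\nu+\mu$ is dominant for all weights $\mu$ of $\Lambda$. Comparing dimensions, we find that \eqref{eq:fibre} is an isomorphism for all dominant $\nu$ outside finitely many affine hyperplanes.

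For each $s$, the points of $\Spec\mathcal Z$ whose fibre contains $s$ nonzero orthogonal idempotents form a constructible set, by Chevalley's theorem. So the maximal number of such idempotents is constant on a dense open subset of each irreducible component. These components are copies of $\Spec Z(\mathfrak k)$, indexed by the characters $\psi$. The map from the space of weights to $\Spec Z(\mathfrak k)$ is surjective, and the lemma follows.
\end{proof}

\subsection{The limit theorem}

Let $\mathsf X_n$ be the set of weights of $K$ whose restriction to the scalars is the $n$-th power. It is a coset of the lattice $\mathsf X_0$. Define $\bar\beta(n)$ to be the average of $\beta_\psi$ over the image of $\mathsf X_n$ in the character group of $\Phi_0$. This function is positive, and it depends only on $n$ modulo $|\Phi_0|$.

\begin{thm}\label{thm:qr}
There is a constant $c>0$ such that $b_K(W^{\otimes n})\sim c\,n^{-N/2}d^n$, and
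\[
b_H(W^{\otimes n})\sim\frac{\bar\beta(n)}{2^m|\Gamma|}\;c\,n^{-N/2}d^n.
\]
\end{thm}

\begin{proof}
We need the local limit theorem of \cite{Bi} with an extra tensor factor, so we recall its proof. Let $E$ be a $K$-module on which the scalars act trivially. Let $\bar T$ be the quotient of the compact maximal torus of $K$ by the scalars, and put $\ell=\dim\bar T$. For dominant $\nu\in\mathsf X_n$,
\[
[W^{\otimes n}\otimes E:L(\nu)]=\int_{\bar T}\chi^n\,\ch E\;e^{-\nu}\prod_{\alpha>0}(1-e^{-\alpha})\,dt.
\]
Since $W$ is faithful, $|\chi|<d$ on $\bar T\setminus\{1\}$. Near the identity,
\[
\chi(\exp i\tau)=d\exp\bigl(i\omega(\tau)-\tfrac12Q(\tau)+O(|\tau|^3)\bigr).
\]
Here $\omega$ is the mean of the weights of $W$, and $Q$ is their covariance, which is positive definite on the Lie algebra of $\bar T$. Both are invariant under the Weyl group.

Put $\xi=(\nu-n\omega)/\sqrt n$. Cut off the integrand smoothly near $1$, which causes an error $O(\theta^n)$ with $\theta<d$, and substitute $t=\exp(i\tau/\sqrt n)$. The integrand becomes $d^nn^{-N/2}e^{-i\xi(\tau)}$ times a function which is independent of $\nu$ and converges to
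\[
\dim E\cdot e^{-Q(\tau)/2}\prod_{\alpha>0}i\alpha(\tau).
\]
All its derivatives converge as well, and each is dominated by a polynomial times a Gaussian. Integrating by parts, we obtain, uniformly in $\nu$,
\begin{equation}\label{eq:llt}
[W^{\otimes n}\otimes E:L(\nu)]=\frac{d^n}{n^{(\ell+N)/2}}\Bigl(\dim E\cdot g(\xi)+\frac{o(1)}{(1+|\xi|)^{\ell+1}}\Bigr)+O(\theta^n).
\end{equation}
The function $g$ is a nonzero anti-invariant polynomial of degree $N$ times a Gaussian. This polynomial is a multiple of $\prod_{\alpha>0}\langle\xi,\alpha^\vee\rangle$. As multiplicities are nonnegative, $g$ is positive in the open dominant chamber. Only polynomially many $\nu$ occur, so the term $O(\theta^n)$ can be ignored in sums.

Summing \eqref{eq:llt} over dominant $\nu\in\mathsf X_n$ gives a Riemann sum with mesh $n^{-1/2}$. The result is $(c\dim E+o(1))\,n^{-N/2}d^n$, where $c>0$ does not depend on $E$. Taking $E=\C$ proves the first assertion. The weights in $\mathsf X_n$ with a given restriction to $\Phi_0$ form a coset of a fixed sublattice of finite index in $\mathsf X_0$. Hence the sum is asymptotically divided equally among the characters of $\Phi_0$ that occur.

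The weights with $\phi(\nu)=0$ contribute $o(n^{-N/2}d^n)$. Indeed, $\omega$ and $\mathsf X_0$ span the space of weights, so $\phi(s^2\omega+s\xi)$ is a nonzero polynomial in $(s,\xi)$. Let $\phi_0(\xi)$ be its leading coefficient in $s$. If $\xi$ stays in a compact set on which $\phi_0$ does not vanish, then $\phi(\nu)\ne0$ for large $n$. The zero set of $\phi_0$ has measure zero, so the claim follows from \eqref{eq:llt}.

Since $\beta$ is bounded, Lemma \ref{lem:generic} now gives
\[
\sum_\nu[W^{\otimes n}\otimes E:L(\nu)]\,\beta(\nu)=\bigl(c\dim E\cdot\bar\beta(n)+o(1)\bigr)\,n^{-N/2}d^n.
\]
This extends linearly to rational combinations $E$. We conclude by Lemma \ref{lem:toK} with $e>N/2$.
\end{proof}

\section{The growth of tensor powers}

\subsection{The general case}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $V$ be a nonzero object of a tensor category.
\begin{enumerate}
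\item If $V$ is not Schur-finite, then $b_n(V)\ge\sqrt{n!}$ for all $n$.
\item If $V$ has type $(p|q)$, then there is a periodic function $C:\mathbb Z\to\mathbb R_{>0}$ such that
\[
b_n(V)\sim C(n)\,n^{-N/2}\,(p+q)^n.
\]
Here $N$ is the smallest number of positive roots among the even parts of the supergroups $H_1,\dots,H_r$ of Theorem \ref{thm:envelope}.
\end{enumerate}
\end{thm}

\begin{proof}
In case (1), the decomposition \eqref{eq:SW} gives
\[
b_n(V)\ge\sum_\lambda f^\lambda\ge\Bigl(\sum_\lambda(f^\lambda)^2\Bigr)^{1/2}=\sqrt{n!}.
\]
In case (2), we have $d\ge1$ because $V\ne0$. Apply Theorem \ref{thm:qr} to each term in Corollary \ref{cor:reduce}. The function $C$ is the sum of the periodic coefficients of those $H_i$ whose even part has exactly $N$ positive roots.
\end{proof}

\begin{rem}
The form of the answer cannot be simplified. The groups $SL(2)^N$ realize every $N$. For the two-dimensional simple module of the quaternion group, $b_n=2^n$ for even $n$ and $b_n=2^{n-1}$ for odd $n$, so $C$ need not be constant. The theorem fails in positive characteristic \cite{CEOT,La}.
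\end{rem}

\subsection{Examples}

\subsubsection{Affine supergroups}

A representation on $\C^{p|q}$ has type $(p|q)$, since the forgetful functor is faithful and commutes with Schur functors. This answers the growth problem with no hypothesis on the supergroup.

\begin{cor}
Let $V\neq0$ be a finite-dimensional representation of an affine supergroup scheme over $\C$. Then
\[
b_n(V)\sim C(n)\,n^{-N/2}(\dim V_\ev+\dim V_\od)^n
\]
for some integer $N\ge0$ and some positive periodic function $C$.
\end{cor}

\subsubsection{Basic classical Lie superalgebras}

In the next two statements, $G$ is a connected algebraic supergroup whose Lie superalgebra $\mathfrak a$ is one of $\mathfrak{gl}(k|l)$, $\mathfrak{sl}(k|l)$ with $k\ne l$, $\mathfrak{osp}(k|2l)$, $D(2,1,\alpha)$, $F(4)$, $G(3)$.

\begin{cor}
If $V$ is a faithful $G$-module, then
\[
b_n(V)\sim2^{-\frac12\dim\mathfrak a_\od}\;b_n(V|_{G_\ev}).
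\]
\end{cor}

\begin{proof}
Take $W=V$, and let $H$ be generated by $G$, the scalars and $z$. This does not change $b_n$. The group $\Gamma$ is generated by $z$, and $m=\dim\mathfrak a_\od$.

Let $\nu$ lie outside a suitable finite set of affine hyperplanes. Kac's character formula \cite{K} shows that $\cU(\mathfrak h)\otimes_{\cU(\mathfrak k)}L(\nu)$ has $2^{m/2}$ composition factors, all of them typical. Their highest weights are $\nu+\sum_{\alpha\in S}\alpha$, where $S$ runs over the sets of positive odd roots. Typical simple modules are projective, so the module is their direct sum. If $|\Gamma|=2$, then $I(\nu)$ is the sum of this module and its parity shift. In both cases $\beta(\nu)=2^{m/2}|\Gamma|$, and Theorem \ref{thm:qr} applies.
\end{proof}

For example, the natural module of $GL(1|1)$ has $b_n=2^{n-1}$, while its restriction to the even part has $b_n=2^n$.

We now discard the projective summands. A $G$-module $M$ is projective if and only if $M_x=0$ for all nonzero $x\in\mathfrak a_\od$ with $[x,x]=0$ \cite{DS,GHSS}.

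\begin{cor}
Let $V$ be a non-projective $G$-module, and put
\[
d=\max\{\dim V_x\mid x\in\mathfrak a_\od,\ x\ne0,\ [x,x]=0\}.
\]
The number of non-projective indecomposable summands of $V^{\otimes n}$ is asymptotic to $C(n)\,n^{-N/2}d^n$, for some integer $N\ge0$ and some positive periodic function $C$. If $c_n$ is the total dimension of these summands, then $c_n^{1/n}\to d$.
\end{cor}

\begin{proof}
The stable category of $G$ is a tensor category in our sense, and its indecomposable objects are the non-projective indecomposable modules. The object $S_\lambda V$ vanishes there if and only if $S_\lambda(V_x)=0$ for all $x$ as above. All the spaces $V_x$ have the same superdimension, so their hooks are nested. Hence the type $(p|q)$ of $V$ in the stable category is the dimension of the largest $V_x$, and Theorem \ref{thm:main} gives the first claim.

The Duflo--Serganova functors kill projective modules, so $c_n\ge d^n$. On the other hand,
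\[
c_n\le\sum_{\lambda\in\mathsf H(p,q),\ \lambda\vdash n}f^\lambda\dim S_\lambda V,
\]
which is at most a polynomial in $n$ times $d^n$.
\end{proof}

The limit of $c_n^{1/n}$ is the analogue for $G$ of the invariant introduced in \cite{BS} for finite groups. In the present setting it is always an integer.

\subsubsection{Perfect complexes}

The last example lies outside representation theory.

\begin{cor}
Let $V$ be a nonzero perfect complex on a connected reduced proper scheme $Y$ over $\C$. Then $b_n(V)\sim C(n)\,n^{-N/2}d^n$ for the derived tensor powers, with $N$ and $C$ as above, where
\[
d=\max_{y\in Y(\C)}\sum_i\dim H^i(V\otimes^{\mathbf L}\C_y).
\]
\end{cor}

\begin{proof}
Perfect complexes on $Y$ form a tensor category, and a perfect complex is zero if and only if all its derived fibres are zero. The fibres of $V$ have the same Euler characteristic, so their hooks are nested. The type of $V$ is therefore that of its largest fibre, and Theorem \ref{thm:main} applies.
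\end{proof}

\begin{thebibliography}{CEOT}

\bibitem[AK]{AK} Y. Andr\'e and B. Kahn, \emph{Nilpotence, radicaux et structures mono\"{\i}dales}, with an appendix by P. O'Sullivan, Rend. Sem. Mat. Univ. Padova 108 (2002).

\bibitem[BS]{BS} D. Benson and P. Symonds, \emph{The non-projective part of the tensor powers of a module}, J. London Math. Soc. 101 (2020).

\bibitem[BR]{BR} A. Berele and A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987).

\bibitem[Bi]{Bi} P. Biane, \emph{Estimation asymptotique des multiplicit\'es dans les puissances tensorielles d'un $\mathfrak g$-module}, C. R. Acad. Sci. Paris 316 (1993).

\bibitem[BoS]{BoS} A. Borel and J.-P. Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. 39 (1964).

\bibitem[CW]{CW} S.-J. Cheng and W. Wang, \emph{Dualities and representations of Lie superalgebras}, Graduate Studies in Mathematics 144, Amer. Math. Soc., 2012.

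\bibitem[CoW]{CoW} J. Comes and B. Wilson, \emph{Deligne's category $\mathrm{Rep}(GL_\delta)$ and representations of general linear supergroups}, Represent. Theory 16 (2012).

\bibitem[Co]{Co} K. Coulembier, \emph{Tensor ideals, Deligne categories and invariant theory}, Selecta Math. 24 (2018).

\bibitem[CEO]{CEO} K. Coulembier, P. Etingof and V. Ostrik, \emph{Asymptotic properties of tensor powers in symmetric tensor categories}, Pure Appl. Math. Q. 20 (2024).

\bibitem[CEOT]{CEOT} K. Coulembier, P. Etingof, V. Ostrik and D. Tubbenhauer, \emph{Fractal behavior of tensor powers of $SL_2$ in prime characteristic}, preprint, 2024.

\bibitem[COT]{COT} K. Coulembier, V. Ostrik and D. Tubbenhauer, \emph{Growth rates of the number of indecomposable summands in tensor powers}, Algebr. Represent. Theory 27 (2024).

\bibitem[D]{D} P. Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. 2 (2002).

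\bibitem[DS]{DS} M. Duflo and V. Serganova, \emph{On associated variety for Lie superalgebras}, arXiv:math/0509198.

\bibitem[GHSS]{GHSS} M. Gorelik, C. Hoyt, V. Serganova and A. Sherman, \emph{The Duflo--Serganova functor, vingt ans apr\`es}, arXiv:2203.00529.

\bibitem[HR]{HR} C. Hoyt and S. Reif, \emph{Grothendieck rings for Lie superalgebras and the Duflo--Serganova functor}, arXiv:1612.05815.

\bibitem[K]{K} V. G. Kac, \emph{Representations of classical Lie superalgebras}, Lecture Notes in Math. 676, Springer, 1978.

\bibitem[Ko]{Ko} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963).

\bibitem[La]{La} M. Larsen, \emph{Bounds for $SL_2$-indecomposables in tensor powers of the standard representation in characteristic $2$}, preprint, 2024.

\bibitem[LM]{LM} J. Lepowsky and G. W. McCollum, \emph{On the determination of irreducible modules by restriction to a subalgebra}, Trans. Amer. Math. Soc. 176 (1973).

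\bibitem[Ma]{Ma} A. R. Magid, \emph{Equivariant completions of rings with reductive group action}, J. Pure Appl. Algebra 49 (1987).

\bibitem[MT]{MT} A. Masuoka and Y. Takahashi, \emph{Geometric construction of quotients $G/H$ in supersymmetry}, Transform. Groups 26 (2021).

\bibitem[OS1]{OS1} P. O'Sullivan, \emph{The structure of certain rigid tensor categories}, C. R. Math. Acad. Sci. Paris 340 (2005).

\bibitem[OS2]{OS2} P. O'Sullivan, \emph{Super Tannakian hulls}, preprint, 2020.

\end{thebibliography}

\end{document}
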